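\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Verbally closed subgroups of free groups are retracts:\\ a proof by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Myasnikov and Roman'kov proved that a subgroup of a free group of finite rank is verbally closed if and only if it is algebraically closed, if and only if it is a retract. We give a one-page proof. It uses a parity count in a coset graph and two textbook facts: subgroups of free groups are free, and free groups of finite rank are Hopfian. With one more short lemma, the method also proves the theorem of Klyachko and Mazhuga that a free verbally closed subgroup of an arbitrary group is algebraically closed.
\end{abstract}

\section{Introduction}

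A subgroup $H$ of a group $G$ is
\begin{itemize}
\item a \emph{retract} if some homomorphism $G\to H$ is the identity on $H$;
\item \emph{algebraically closed} if every finite system of equations with constants from $H$ that has a solution in $G$ has a solution in $H$;
\item \emph{verbally closed} if every equation $w(x_1,\dots,x_n)=h$, with $w$ a word without constants and $h\in H$, that has a solution in $G$ has a solution in $H$.
\end{itemize}

\begin{theorem}[Myasnikov--Roman'kov \cite{MR}]\label{main}
Let $F$ be a free group of finite rank and let $H$ be any subgroup of $F$. The following are equivalent:
\begin{enumerate}
\item[(a)] $H$ is a retract of $F$;
\item[(b)] $H$ is verbally closed in $F$;
\item[(c)] $H$ is algebraically closed in $F$.
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
The content of the theorem is (b)$\Rightarrow$(a). The proof in \cite{MR} first treats cyclic $H$. It then shows that $H$ has finite rank, using the theorem of Allambergenov and Roman'kov on the commutator width of free nilpotent groups. Finally it constructs the retraction from a \emph{Lee word}. This is a word $L$ whose nontrivial values in a free group determine its arguments up to simultaneous conjugation, and which vanishes exactly on the tuples that generate a cyclic subgroup. The existence of such words is the subject of Lee's paper \cite{Lee}, of over thirty pages, which builds on work of Ivanov \cite{Iv}.

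The simplest earlier proof that we know is the specialization to free groups of the argument of Klyachko and Mazhuga \cite{KM}, which allows an arbitrary ambient group (see also \cite{Maz}). It avoids nilpotent groups. It still relies on Lee words, treats cyclic $H$ separately, and uses the equational Noetherianity of free groups to obtain the retraction. Bogopolski \cite{Bog} extended the theorem to acylindrically hyperbolic subgroups by constructing test words with the geometry of those groups.

\paragraph{What is new.}
Section~\ref{proof} proves Theorem~\ref{main} in full, without assuming that $H$ is finitely generated. It uses no Lee words, nilpotent groups or Noetherianity, and it has no case distinctions. The point is that a solution of our equation need not be determined up to conjugation. It is enough that it \emph{generate} the right group, and for a product of squares this follows from a parity count. The same step gives both the retraction and the bound on the rank of $H$.

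Section~\ref{general}, which is not needed for Theorem~\ref{main}, removes Lee words from the proof of the Klyachko--Mazhuga theorem for free subgroups as well. Both theorems are known; our contribution is the two proofs.

\paragraph{Credit for the ingredients.}
Applying verbal closedness to one well-chosen element is the strategy of \cite{MR}; Roman'kov and Timoshenko \cite{RT} use it with test elements of free solvable groups. Lemma~\ref{squares} below is classical: it says that $y_1^2\cdots y_m^2$ is a test word (see \cite{Tu,FRSS}). The idea behind the proof we give, that certain words are null-homologous in no proper subgroup, goes back to Dold \cite{Do} and Stallings \cite{St}; see also \cite{FRSS,MP}. No result of these papers is assumed.

\paragraph{What is assumed.}
We use the following textbook facts \cite[Chapter~I]{LS}.
\begin{itemize}
\item \emph{Nielsen--Schreier theorem.} Every subgroup of a free group is free.
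\item \emph{Hopf property.} Any $m$ elements that generate a free group of finite rank $m$ form a basis of it.
\end{itemize}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lemma}\label{squares}
Let $P$ be free with basis $y_1,\dots,y_m$. If $a_1,\dots,a_m\in P$ satisfy
\[
a_1^2\cdots a_m^2=y_1^2\cdots y_m^2,
\]
then $a_1,\dots,a_m$ is a basis of $P$.
\end{lemma}

\begin{proof}
Let $K=\langle a_1,\dots,a_m\rangle$. By the Hopf property it suffices to show that $K=P$. The \emph{coset graph} of $K$ has the cosets $Kg$ as vertices, with an edge labelled $y_i$ from $Kg$ to $Kgy_i$ for each coset and each $i$. Every word in the letters $y_i^{\pm1}$ describes a walk starting at $K$. Cancelling two adjacent inverse letters removes two crossings of one edge. So the parity of the number of crossings of each edge depends only on the element of $P$ that the word represents.

A word for $a_j$ describes a closed walk, and $a_1^2\cdots a_m^2$ goes round each of these walks twice. Hence the walk of $y_1^2\cdots y_m^2$ also crosses every edge an even number of times. This walk has exactly two steps labelled $y_i$, so both use the same edge. They are consecutive and both go forwards, so that edge is a loop. Thus the walk never leaves the vertex $K$, and $Ky_i=K$ for all $i$.
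\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A retraction carries solutions in $F$ to solutions in $H$, so (a)$\Rightarrow$(c). The implication (c)$\Rightarrow$(b) is immediate.

Assume (b). Let $f_1,\dots,f_r$ be a basis of $F$, and let $Y$ be a basis of $H$, possibly infinite. Take any finitely many distinct $y_1,\dots,y_m\in Y$. Put $P=\langle y_1,\dots,y_m\rangle$, and let $\pi\colon H\to P$ be the retraction that kills the rest of $Y$. Write
\[
h=y_1^2\cdots y_m^2=w(f_1,\dots,f_r).
\]
By (b), $h=w(b_1,\dots,b_r)$ for some $b_j\in H$. Define $\varphi\colon F\to P$ by $f_j\mapsto\pi(b_j)$. Then $\varphi(h)=\pi(h)=h$, that is,
\[
\varphi(y_1)^2\cdots\varphi(y_m)^2=y_1^2\cdots y_m^2 .
\]
By Lemma~\ref{squares}, $\varphi|_P$ is an automorphism of $P$. Therefore $(\varphi|_P)^{-1}\circ\varphi$ is a retraction of $F$ onto $P$.

In particular $P$ is generated by $r$ elements, and abelianizing gives $m\le r$. So $Y$ has at most $r$ elements, and we may take $\{y_1,\dots,y_m\}=Y$. Then $P=H$, which proves (a).
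\end{proof}

\begin{remark}
The proof shows that one short explicit equation suffices. Let $H\le F$ have basis $y_1,\dots,y_m$, and let $w$ be the reduced word for $y_1^2\cdots y_m^2$ in the basis of $F$. Then $H$ is a retract if and only if $w(x_1,\dots,x_r)=y_1^2\cdots y_m^2$ has a solution in $H$.
\end{remark}

\section{Arbitrary ambient groups}\label{general}

\begin{theorem}[Klyachko--Mazhuga \cite{KM}]\label{km}
If a free group $H$ is verbally closed in a group $G$, then $H$ is algebraically closed in $G$.
\end{theorem}

We fold a whole system of equations into the product of squares, using the Baumslag--Solitar relator
\[
u(x,t)=x^2\,t\,x^{-1}t^{-1}.
\]
Note that $u(a,b)=a$ whenever $a$ and $b$ commute. We also need the Nielsen--Schreier theorem in its usual explicit form. Fix a spanning tree of the coset graph of a subgroup $K$. For each edge outside the tree, take the label of the closed walk at $K$ that crosses this edge once, forwards, and otherwise follows the tree. These labels form a basis of $K$.

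\begin{lemma}\label{primitive}
Let $a,b$ be elements of a free group $P$. If $c=u(a,b)$ belongs to a basis of $P$, then $a$ and $b$ commute, and so $c=a$.
\end{lemma}

\begin{proof}
Let $K=\langle a,b\rangle$, a free group of rank at most $2$. Form its coset graph with respect to a basis of $P$ containing $c$. Since $c\in K$, the edge labelled $c$ at the vertex $K$ is a loop, and so lies outside every spanning tree. Hence $c$ belongs to a basis of $K$. It follows that every quotient of $K$ in which $c$ becomes trivial is cyclic.

If $a$ and $b$ do not commute, then $K$ has rank $2$, and $a,b$ is a basis by the Hopf property. But then $a\mapsto(1\,2\,3)$, $b\mapsto(1\,2)$ maps $K$ onto the noncyclic group $S_3$ and sends $c$ to $(1\,2\,3)^3=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{km}]
Consider a finite system with constants from $H$ and unknowns $\mathbf z=(z_1,\dots,z_n)$, and let $\mathbf g$ be a solution in $G$. The trivial subgroup is a retract, so assume $H\ne1$.

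\emph{Suppose that $H$ has rank at least $2$.} Choose distinct members $y_1,\dots,y_m$ of a basis of $H$, with $m\ge2$, such that $P=\langle y_1,\dots,y_m\rangle$ contains all the constants. Write the system as
\[
s_j(\mathbf y,\mathbf z)=1\qquad(j=1,\dots,k),
\]
where the $s_j(\mathbf x,\mathbf z)$ are words without constants and $\mathbf x=(x_1,\dots,x_m)$. Define words in $\mathbf x,\mathbf z$ by
\[
v_{i,0}=x_i,\qquad v_{i,j}=u(v_{i,j-1},s_j)\qquad(1\le i\le m,\ 1\le j\le k).
\]
Since $u(x,1)=x$, the equation
\[
v_{1,k}^2\cdots v_{m,k}^2=y_1^2\cdots y_m^2
\]
has the solution $(\mathbf y,\mathbf g)$ in $G$. So it has a solution in $H$. Retracting $H$ onto $P$ gives a solution $(\mathbf a,\mathbf d)$ in $P$.

Let $c_{i,j}$ and $b_j$ be the values of $v_{i,j}$ and $s_j$ at $(\mathbf a,\mathbf d)$. By Lemma~\ref{squares}, $c_{1,k},\dots,c_{m,k}$ is a basis of $P$. Lemma~\ref{primitive}, applied for $j=k,k-1,\dots,1$ in turn, shows that $c_{i,j}=c_{i,j-1}$ and that this element commutes with $b_j$. Thus the elements $a_i=c_{i,0}$ form a basis of $P$, and each $b_j$ commutes with all of them. As $m\ge2$, the centre of $P$ is trivial, so $s_j(\mathbf a,\mathbf d)=b_j=1$ for all $j$. The automorphism $a_i\mapsto y_i$ of $P$ now carries $\mathbf d$ to a solution of the original system.

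\emph{Suppose that $H=\langle y\rangle$ is infinite cyclic.} Let $A$ be the abelianization of the finitely generated group $G_0=\langle y,\mathbf g\rangle$. Let $T$ be its torsion subgroup and put $e=|T|$. If the image of $y$ in $A/T$ were divisible by a prime $p$, then some equation
\[
x^{pe}[x_1,x_2]\cdots[x_{2l-1},x_{2l}]=y^e
\]
would have a solution in $G$. It has none in $H\cong\mathbb Z$, because $pe$ does not divide $e$. So the coordinates of $y$ in the free abelian group $A/T$ have greatest common divisor $1$, and some homomorphism $G_0\to\mathbb Z$ sends $y$ to $1$. This gives a retraction $G_0\to H$, which carries $\mathbf g$ to a solution in $H$.
\end{proof}

\end{document}
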